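\documentclass[a4paper,11pt]{amsart}
\usepackage[margin=2.2cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{bthm}{Theorem}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\numberwithin{equation}{section}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{notation}[thm]{Notation}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}

\DeclareMathOperator{\mult}{mult}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\Ext}{Ext}
\def\PP{\mathbb P}
\def\QQ{\mathbb Q}
\def\CC{\mathbb C}
\def\E{\mathcal E}
\def\F{\mathcal F}
\def\G{\mathcal G}
\def\Q{\mathcal Q}
\def\R{\mathcal R}
\def\V{\mathcal V}
\def\O{\mathcal O}

\begin{document}

\title{The volume of the first Chern class of an Ulrich vector bundle}
\author{Claude}
\date{Autonomous unpublished manuscript}

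\thanks{{\it Mathematics Subject Classification}: Primary 14J60. Secondary 14C20, 14J40.}

\begin{abstract}
Let $\E$ be a rank $r$ Ulrich vector bundle on a smooth variety $X \subseteq \PP^N$ of dimension $n$ and degree $d$. We prove that $c_1(\E)^n \ge (n!-\delta)r^nd$ unless $X$ is covered by curves whose degree is bounded in terms of $n$ and $\delta>0$ alone. The constant $n!$ is optimal for every dimension and rank. With no hypothesis on curves, we prove that either the first Chern class of every torsion-free quotient of $\E$ dominates a fixed multiple of the hyperplane class, or $X$ is generically a scroll and $\E$ has a trivial summand on the fibers. In the first case $c_1(\E)^n \ge r^n(d+g-1)/(n+1)^{n-1}$, where $g$ is the sectional genus.
\end{abstract}

\maketitle

\section{Introduction}

Let $X \subseteq \PP^N$ be a smooth irreducible variety of dimension $n \ge 1$, degree $d$ and hyperplane class $H$. A vector bundle $\E$ on $X$ is Ulrich if $\E(-1),\ldots,\E(-n)$ have no cohomology. We refer to \cite{es,be} for the role of these bundles in the study of Chow forms and determinantal representations.

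An Ulrich bundle is $0$-regular, hence globally generated, and Lopez \cite{lo} asked for the extent of its positivity. He showed that, if $X$ is not covered by lines and $\E$ has rank $r$, then
\begin{equation}\label{old}
c_1(\E)^n \ge r^n, \quad \hbox{and also} \quad c_1(\E)^n \ge r(d-1) \ \hbox{ if } r \ge 2.
\end{equation}
Buttinelli \cite{bu} extended these bounds to ample and globally generated polarizations. On the qualitative side, Lopez and Sierra \cite{ls} characterized ampleness in terms of lines. Non-big Ulrich bundles have been classified in dimension at most four \cite{lm,lms} and in Picard number one \cite{lt}.

The first bound in \eqref{old} ignores the degree, while the second is only linear in the rank. Our main result finds the true order of growth, which is $r^nd$, together with the best constant.

\begin{bthm}\label{main}
Let $X \subseteq \PP^N$ be a smooth irreducible variety of dimension $n \ge 1$ and degree $d$. Let $p \ge 1$ be an integer and assume that $X$ is not covered by curves of degree at most $(n^4(n+1)p^3)^n$. Then every rank $r$ Ulrich vector bundle $\E$ on $X$ satisfies
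\begin{equation}\label{ineq}
c_1(\E)^n \ge \Big(1-\frac3p\Big)\, n!\, r^n d.
\end{equation}
The constant $n!$ is optimal: for all $n,r,k \ge 1$ there is an $n$-dimensional $X$ with no curves of degree at most $k$, carrying a rank $r$ Ulrich vector bundle with $c_1(\E)^n<n!\,r^nd$.
\end{bthm}

Thus the infimum of $c_1(\E)^n/(r^nd)$, taken over all $n$-folds not covered by curves of degree at most $k$ and over all their Ulrich bundles, tends to $n!$ as $k \to \infty$. For high multiples of a polarization on a fixed surface, the constant $2$ follows from Riemann--Roch and Bogomolov's inequality. Theorem \ref{main} can be seen as a top degree analogue of this fact, uniform in the variety and in the rank.

Next we drop all hypotheses on curves, so that $X$ may be covered by lines. Then $c_1(\E)^n$ can vanish, as it does for the pull-back bundles on scrolls in \cite[Lemma 4.1]{lo}. The following notion describes the obstruction in every dimension.

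\begin{defi}\label{scroll}
We say that $X \subseteq \PP^N$ is a {\it generic scroll} if there are a nonempty open subset $X^\circ \subseteq X$ and a smooth proper morphism $X^\circ \to B^\circ$ whose fibers are positive-dimensional linear subspaces of $\PP^N$. A vector bundle on $X$ is {\it of scroll type} if $X$ has such a structure and the restriction of the bundle to a general fiber has a nonzero trivial direct summand.
\end{defi}

\begin{bthm}\label{main2}
Let $X \subseteq \PP^N$ be a smooth irreducible variety of dimension $n \ge 1$, degree $d$ and sectional genus $g$. Let $\E$ be a rank $r$ Ulrich vector bundle on $X$. Then the following are equivalent:
\begin{itemize}
\item[(i)] $\E$ is not of scroll type;
\item[(ii)] $c_1(\G)$ is big for every nonzero torsion-free quotient $\G$ of $\E$;
\item[(iii)] $(n+1)c_1(\G)-(\rk \G)H$ is pseudo-effective for every nonzero torsion-free quotient $\G$ of $\E$.
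\end{itemize}
When they hold, in particular when $X$ is not a generic scroll, we have
\begin{equation}\label{genus}
c_1(\E)^n \ge \frac{r^n(d+g-1)}{(n+1)^{n-1}}.
\end{equation}
\end{bthm}

It follows that the inequality $c_1(\E)^n \ge r^n$ can fail only on generic scrolls or in degree $d \le (n+1)^{n-1}$. The constant $n+1$ in (iii) is optimal for $n \le 2$, and it can never be lowered below $n-1$, see Remark \ref{sharp}. Theorem \ref{main2} concerns first Chern classes; it does not classify non-big Ulrich bundles, a problem that we leave open.

We deduce Theorem \ref{main} from a statement about arbitrary vector bundles. Recall that the Seshadri constant $\varepsilon(L;x)$ of a nef $\QQ$-divisor $L$ is the infimum of $(L \cdot C)/\mult_xC$ over the irreducible curves $C$ through $x$.

\begin{defi}
A vector bundle $\E$ on $X$ {\it interpolates $d$ points} if there are distinct points $x_1,\ldots,x_d \in X$ such that the evaluation map $H^0(\E) \to \bigoplus_{i=1}^d \E(x_i)$ is surjective.
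\end{defi}

\begin{bthm}\label{main3}
Let $X$ be a smooth irreducible projective variety of dimension $n \ge 1$. Let $\E$ be a rank $r$ vector bundle on $X$, with nef determinant, that interpolates $d \ge 1$ points. Let $p \ge 1$ be an integer and assume that $\varepsilon(c_1(\E);x) \ge r(np)^3$ for a very general $x \in X$. Then \eqref{ineq} holds.
\end{bthm}

The closest earlier estimates that we know of are those of Le Potier and Simpson \cite[\S 3.3]{hl} and Langer \cite{la}. They bound the number of sections of a semistable sheaf in terms of $c_1 \cdot H^{n-1}$ rather than $c_1^n$, and their error terms grow with the rank.

To prove Theorem \ref{main3} we take the determinant of the evaluation map, a section on $X^d$, and let its arguments collide in clusters. This produces a section of $\det \E$ with many points of high multiplicity. The resulting bound is too small by a factor that stays bounded as the dimension grows, and we remove this factor by passing to the powers $X^p$. The Seshadri estimate needed for Theorem \ref{main}, as well as Theorem \ref{main2}, comes from comparing the linear resolution of $\E$ with the Harder--Narasimhan filtration of $T_{\PP^N}(-1)_{|X}$.

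All varieties are complex, and $\E(x)$ denotes the fiber of $\E$ at a point $x$. A very general point is one outside a countable union of proper closed subsets.

\section{Ulrich vector bundles on products and scrolls}

We begin with the examples that show what can be expected. The first is the standard Ulrich line bundle on a Segre--Veronese variety (see \cite{es,be}).

\begin{lemma}\label{prod}
Let $t \ge 1$ and let $X=(\PP^1)^n$ be embedded by $H=\O(t,\ldots,t)$. Then every curve in $X$ has degree at least $t$, the bundle
$$\E=\O(t-1,2t-1,\ldots,nt-1)^{\oplus r}$$
is Ulrich, and $c_1(\E)^n=r^nd\prod_{j=1}^n(j-\frac1t)<n!\,r^nd$.
\end{lemma}
\begin{proof}
The degree of any curve is a multiple of $t$. For $1 \le j \le n$, the $j$-th factor of each summand of $\E(-jH)$ is $\O_{\PP^1}(-1)$, so $\E$ is Ulrich by the K\"unneth formula. Finally $d=n!\,t^n$ and $c_1(\E)^n=r^n n!\prod_{j=1}^n(jt-1)$.
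\end{proof}

\begin{lemma}\label{type}
A globally generated vector bundle $\E$ of scroll type has a nonzero torsion-free quotient $\G$ such that $c_1(\G)$ is not big.
\end{lemma}
\begin{proof}
Let $\pi:X^\circ \to B^\circ$ be as in Definition \ref{scroll}. After shrinking $B^\circ$, the sheaf $\mathcal A=\pi_*(\E^*_{|X^\circ})$ is locally free, nonzero, and commutes with base change. On each fiber $F$, global generation gives $\E_{|F} \cong \O_F^{\oplus a} \oplus \E'$ with $H^0((\E')^*)=0$. Hence the natural map $\E_{|X^\circ} \to \pi^*\mathcal A^*$ is surjective. Extend its kernel to a saturated subsheaf of $\E$ and let $\G$ be the quotient. Then $c_1(\G)$ has degree zero on the lines in the fibers of $\pi$. These lines cover $X^\circ$, so $c_1(\G)$ is not big.
\end{proof}

\begin{remark}\label{sharp}
The Ulrich line bundle $\E=\O_{\PP^1}(1)$ on a conic has $2c_1(\E)-H=0$. On a cubic surface, seen as the plane blown up at six points, the pull-back $\E$ of $\O_{\PP^2}(1)$ is Ulrich. Here $3c_1(\E)-H$ is the sum of the exceptional curves, which is not big, and \eqref{genus} is an equality.

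For $n \ge 3$ let $X=\PP^{n-1} \times \PP^1$ be Segre embedded and let $\E=T_{\PP^{n-1}}(-1) \boxtimes \O_{\PP^1}(n-2)$. By the Euler sequence, $T_{\PP^{n-1}}(-1-j)$ has no cohomology for $1 \le j \le n-2$ and for $j=n$. The second factor takes care of $j=n-1$, so $\E$ is Ulrich. The only generic scroll structures on $X$ are given by the two projections, and $\E$ has no trivial summand on their fibers. On a line in $\PP^{n-1}$ the class $c_1(\E)/\rk \E$ has degree $\frac1{n-1}$. Hence $n+1$ cannot be replaced in Theorem \ref{main2}(iii) by a number less than $n-1$.
\end{remark}

\section{A lemma on slopes}

In this section $X \subseteq \PP^N$ is smooth and irreducible, of dimension $n \ge 1$ and codimension $c$, and $\E$ is a nonzero $0$-regular vector bundle on $X$. We use the standard description of linear complexes as modules over an exterior algebra, for which see \cite{efs}.

\begin{notation}
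Let $S$ be the homogeneous coordinate ring of $\PP^N$ and let $T=S_1^*$, so that $0 \ne u \in T$ gives a point $[u] \in \PP^N$. The module $M=\bigoplus_{j \ge 0}H^0(\E(j))$ has regularity $0$ and no elements of negative degree. Thus the $i$-th term of its minimal free resolution has the form $V_i \otimes S(-i)$. Set $P_i=V_i^*$. Evaluating the dual complex at $u \in T$ gives maps
$$P_i \to P_{i+1}, \qquad w \mapsto uw,$$
that are linear in $u$ and satisfy $u(uw)=0$. They make $\bigoplus_iP_i$ a graded module over $\Lambda T$.
\end{notation}

\begin{lemma}\label{ext}
\begin{itemize}
\item[(i)] Let $0 \ne u \in T$. The kernel of $u:P_0 \to P_1$ is $\E(x)^* \subseteq H^0(\E)^*$ if $x=[u]$ lies in $X$, and is zero otherwise.
\item[(ii)] If $0 \ne z \in P_0$, then $(\Lambda^cT)z \ne 0$.
\end{itemize}
\end{lemma}
\begin{proof}
For (i), restrict the presentation $V_1 \otimes \O_{\PP^N}(-1) \to V_0 \otimes \O_{\PP^N} \to \E \to 0$ to the point $[u]$ and dualize.

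Suppose that $0 \ne w \in P_i$ and $Tw=0$. Then $w \otimes 1$ is a cocycle of the dual complex. It is not a coboundary, because the entries of the differentials are linear forms. Hence $\Ext^i_S(M,S) \ne 0$, which forces $i \ge c$, as the support of $M$ has codimension $c$. Applying this for $i=0,\ldots,c-1$ in turn gives (ii).
\end{proof}

Let $Y$ be a smooth irreducible projective variety and let $\alpha$ be a movable curve class on $Y$. The slope of a nonzero torsion-free sheaf $\G$ is $\mu(\G)=(c_1(\G)\cdot\alpha)/\rk \G$. By \cite[\S 2 and Thm.~4.2]{gkp}, Harder--Narasimhan filtrations exist for this slope. Moreover, modulo torsion, $\mu_{\max}$ is additive under tensor products and the tensor product of semistable sheaves is semistable.

For a morphism $\gamma:Y \to X$ we have the pull-back of the Euler sequence
$$0 \to \gamma^*\O_X(-1) \to T \otimes \O_Y \to \Q \to 0.$$
We denote by $\R \subseteq \Q$ the maximal destabilizing subsheaf, which is $\Q$ itself if $\Q$ is semistable, and by $\widehat\R \subseteq T \otimes \O_Y$ its inverse image. For a general $y \in Y$, the subspace $\widehat\R(y) \subseteq T$ defines a linear space $\Pi_y \subseteq \PP^N$ through $\gamma(y)$, of dimension $\rk \R \ge 1$.

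\begin{lemma}\label{slope}
Set $h=\gamma^*H \cdot \alpha$. Assume that $\gamma^*\E$ has a nonzero torsion-free quotient $\G$ with $\mu(\G)<\frac h{n+1}$. Then, for a general $y \in Y$, we have $\Pi_y \subseteq X$ and $\E_{|\Pi_y}$ has a nonzero trivial direct summand.
\end{lemma}
\begin{proof}
Passing to the last Harder--Narasimhan quotient of $\G$, we may assume that $\G$ is semistable. We have $\G^* \subseteq \gamma^*\E^* \subseteq P_0 \otimes \O_Y$. By Lemma \ref{ext}(i), $\gamma^*\O_X(-1)$ annihilates $\G^*$, so exterior multiplication induces maps
$$\varphi_j:\Lambda^j\Q \otimes \G^* \to P_j \otimes \O_Y.$$
By Lemma \ref{ext}(ii), $\varphi_c \ne 0$. Since $\Q$ has rank $n+c$ and determinant $\gamma^*H$, we can view $\varphi_c$ as a nonzero map $\G^*(\gamma^*H) \to P_c \otimes \Lambda^n\Q$. The source is semistable and $\Lambda^n\Q$ is a direct summand of $\Q^{\otimes n}$. Therefore
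$$h-\mu(\G) \le n\mu(\R).$$
As $h>(n+1)\mu(\G)$, we get $\mu(\R)>\mu(\G)$. Both $\R$ and $\G^{**}$ are semistable, so the map $\R \to P_1 \otimes \G^{**}$ given by $\varphi_1$ is zero.

Now let $y$ be general and let $0 \ne z \in \G^*(y) \subseteq P_0$. We have just shown that $uz=0$ for every $u \in \widehat\R(y)$. By Lemma \ref{ext}(i), each $x \in \Pi_y$ lies in $X$ and satisfies $z \in \E(x)^*$. Thus $z$ defines a surjection $\E_{|\Pi_y} \to \O_{\Pi_y}$, which splits because $\E$ is globally generated.
\end{proof}

\begin{cor}\label{sesh}
If $x \in X$ lies on no line contained in $X$, then $\varepsilon(c_1(\E);x) \ge \frac{\rk \E}{n+1}\,\varepsilon(H;x)$.
\end{cor}
\begin{proof}
Let $C \subseteq X$ be an irreducible curve through $x$. The union of the lines in $X$ is closed, so a general point of $C$ lies on none of them. Apply Lemma \ref{slope} to the normalization $\gamma:Y \to C$, with $\alpha=[Y]$ and $\G=\gamma^*\E$. Its conclusion fails, whence $c_1(\E)\cdot C \ge \frac{\rk \E}{n+1}\,H \cdot C$.
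\end{proof}

\section{Sections of the determinant with many multiple points}

Counting conditions gives sections of a vector bundle with high multiplicity at prescribed points. But these may span a subsheaf of smaller rank, and then they give no section of the determinant. We avoid the problem by working with the determinant from the start. The vanishing that we use is the one familiar from Vandermonde and Slater determinants.

\begin{prop}\label{det}
Let $Y$ be a smooth irreducible projective variety of dimension $m \ge 1$ and let $\F$ be a rank $\rho$ vector bundle on $Y$ that interpolates $D$ points. Let $R$ and $\nu$ be positive integers such that $\nu\binom{R+m}m \le D$. Then, for any distinct points $y_1,\ldots,y_\nu \in Y$, there is a nonzero $\sigma \in H^0(\det \F)$ with
$$\mult_{y_i}\sigma \ge \rho\,\frac{Rm}{m+1} \quad \hbox{for } 1 \le i \le \nu.$$
\end{prop}
\begin{proof}
Set $\ell=\binom{R+m}m$, $a=\frac{Rm}{m+1}$ and $W=H^0(\det \F)$. Choose a subspace $V \subseteq H^0(\F)$ of dimension $\rho D$ that maps isomorphically onto the sum of the fibers of $\F$ at $D$ suitable points. On $Y^D$, the determinant of the evaluation map $V \otimes \O_{Y^D} \to \bigoplus_{j=1}^D{\rm pr}_j^*\F$ is then a nonzero section
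$$\Psi \in H^0(Y^D,(\det \F)^{\boxtimes D})=W^{\otimes D}.$$
A permutation of the factors changes $\Psi$ at most by a sign.

At each $y_i$ fix local coordinates and a local frame of $\F$. Taylor expansion at $y_i$ gives an injective linear map $W \to \CC[[u]]$, where $u$ is a set of $m$ variables.

Let $e=(e_1,\ldots,e_\nu)$ be a vector of nonnegative integers with $|e|:=\sum e_i \le D$. Choose a map $\iota:\{1,\ldots,|e|\} \to \{1,\ldots,\nu\}$ taking each value $i$ exactly $e_i$ times. For $1 \le j \le |e|$, expand the $j$-th factor of $W^{\otimes D}$ at $y_{\iota(j)}$, in its own set of variables $u_j$. This turns $\Psi$ into a nonzero power series in $u_1,\ldots,u_{|e|}$ with coefficients in $W^{\otimes(D-|e|)}$. Let $v(e)$ be the least total degree of a monomial occurring in it. By the symmetry of $\Psi$, the number $v(e)$ does not depend on $\iota$. Note that $v(0)=0$.

We claim that
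\begin{equation}\label{full}
v(e) \ge \rho aD \quad \hbox{if } |e|=D.
\end{equation}
In this case the series is the determinant of a square matrix of size $\rho D$. Its columns are indexed by the pairs $(j,b)$ with $1 \le j \le D$ and $1 \le b \le \rho$. The column $(j,b)$ is
$$\sum_{\beta}\lambda_{\iota(j),b,\beta}\,u_j^\beta,$$
where $\lambda_{i,b,\beta} \in V^*$ sends a section to the coefficient of $u^\beta$ in its $b$-th component at $y_i$. Expand the determinant by multilinearity in the columns. A term is zero if it uses the same $\lambda_{i,b,\beta}$ twice. Hence, in a nonzero term, for each $i$ and $b$, the $e_i$ columns $(j,b)$ with $\iota(j)=i$ contribute distinct exponents $\beta$. It follows that
$$v(e) \ge \rho\sum_{i=1}^\nu o(e_i),$$
where $o(k)$ is the least possible sum of the degrees of $k$ distinct monomials in $m$ variables.

There are $\ell$ monomials of degree at most $R$. Their average degree is $a$, as one sees by homogenizing them and using the symmetry in $m+1$ variables. So $o(\ell)=\ell a$. Moreover $o(k)-o(k-1)$ is at most $R$ for $k \le \ell$ and greater than $R$ for $k>\ell$. Thus $o(k) \ge \ell a+R(k-\ell)$ for every $k \ge 0$. Since $D \ge \nu\ell$ and $R \ge a$, we obtain
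$$\sum_{i=1}^\nu o(e_i) \ge \nu\ell a+R(D-\nu\ell) \ge aD,$$
and \eqref{full} is proved.

Consider now the function $v(e)-\rho a|e|$ on the finite set of all $e$ with $|e| \le D$. It is zero at $e=0$ and, by \eqref{full}, nonnegative when $|e|=D$. Hence it attains its minimum at some $e$ with $|e|<D$. Let $e^{(i)}$ be obtained from this $e$ by adding $1$ to the $i$-th entry. By minimality,
\begin{equation}\label{step}
v(e^{(i)})-v(e) \ge \rho a \quad \hbox{for } 1 \le i \le \nu.
\end{equation}
In the expansion attached to $e$, choose a monomial of degree $v(e)$ whose coefficient in $W^{\otimes(D-|e|)}$ is nonzero. Contracting all the factors of this coefficient but the first with a suitable linear form, we get a nonzero $\sigma \in W$.

If the Taylor series of $\sigma$ at $y_i$ has a nonzero term of degree $k$, then the expansion of $\Psi$ attached to $e^{(i)}$ has a nonzero term of degree $v(e)+k$. So $k \ge \rho a$ by \eqref{step}, as required.
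\end{proof}

\section{Blow-ups at many points}

We now convert the sections just constructed into a nef class on a blow-up. The device of discarding the point of least multiplicity is due to K\"uchle \cite{ku}.

\begin{prop}\label{vol}
Let $Y$ be a smooth irreducible projective variety of dimension $m \ge 1$ and let $\F$ be a rank $\rho$ vector bundle on $Y$ that interpolates $D \ge 1$ points. Assume that $L=c_1(\F)/\rho$ is nef and that $\varepsilon(L;y) \ge m^3$ for a very general $y \in Y$. Then
$$L^m \ge m!\,D\Big(\frac m{m+1}\Big)^{3m}.$$
\end{prop}
\begin{proof}
Set
$$R=m^2, \quad \ell=\binom{R+m}m, \quad \nu=\Big\lfloor\frac D\ell\Big\rfloor, \quad a=\frac{Rm}{m+1}, \quad b=\frac{am}{m+1}.$$
Let $(y_0,\ldots,y_\nu) \in Y^{\nu+1}$ be very general.

If $\nu \ge 1$, then for each $j$ there is $\sigma_j \in H^0(\det \F)$ such that
\begin{equation}\label{sigma}
\sigma_j(y_j) \ne 0 \quad \hbox{and} \quad \mult_{y_i}\sigma_j \ge \rho a \ \hbox{ for all } i \ne j.
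\end{equation}
Indeed, the tuples for which such a section exists form a constructible subset of $Y^{\nu+1}$. By Proposition \ref{det}, for any choice of distinct points $y_i$, $i \ne j$, this subset contains all tuples with $y_j$ outside a divisor. It is therefore dense, and so it contains a nonempty open set.

Let $C \subseteq Y$ be an irreducible curve and set $k_i=\mult_{y_i}C$. We show that
\begin{equation}\label{nef}
L \cdot C \ge b\sum_{i=0}^\nu k_i.
\end{equation}
Let $q$ be the number of indices with $k_i>0$. If $q=0$, we use that $L$ is nef. If $1 \le q \le m+1$, the hypothesis on Seshadri constants gives
$$L \cdot C \ge m^3\max_ik_i \ge \frac{m^3}{m+1}\sum_ik_i=a\sum_ik_i \ge b\sum_ik_i.$$
If $q>m+1$, then $\nu \ge 1$. Choose $j$ such that $k_j$ is the least of the positive $k_i$. Since $y_j \in C$, the section $\sigma_j$ does not vanish identically on $C$, and \eqref{sigma} gives
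$$L \cdot C \ge a\sum_{i \ne j}k_i \ge a\Big(1-\frac1q\Big)\sum_ik_i \ge b\sum_ik_i.$$
This proves \eqref{nef}.

Let $\tau:\widetilde Y \to Y$ be the blow-up of $y_0,\ldots,y_\nu$, with exceptional divisors $E_i$. By \eqref{nef} the class $\tau^*L-b\sum E_i$ is nef, so its top self-intersection is nonnegative. Hence
$$L^m \ge (\nu+1)b^m \ge \frac D\ell\,b^m.$$
To conclude, observe that $b=m^2(\frac m{m+1})^2$ and $\ell \le (m^2+m)^m/m!$.
\end{proof}

The factor $(\frac m{m+1})^{3m}$ is bounded below independently of $m$. This allows us to use the tensor power trick.

\begin{proof}[Proof of Theorem \ref{main3}]
Set $A=c_1(\E)/r$, $Y=X^p$, $m=np$ and $\F=\E^{\boxtimes p}$. If $H^0(\E)$ surjects onto the sum of the fibers over a set $\Gamma$ of $d$ points, then $H^0(\F)=H^0(\E)^{\otimes p}$ surjects onto the sum of the fibers over $\Gamma^p$. Thus $\F$ interpolates $d^p$ points. The class
$$L=\frac{c_1(\F)}{\rk \F}=\sum_{i=1}^p{\rm pr}_i^*A$$
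is nef and satisfies $L^m=\frac{m!}{(n!)^p}(A^n)^p$.

Let $y=(x_1,\ldots,x_p) \in Y$ be very general and let $C$ be an irreducible curve through $y$. Some projection ${\rm pr}_i$ is nonconstant on $C$. Computing on the branches of $C$ at $y$, we see that the cycle $({\rm pr}_i)_*C$ has multiplicity at least $\mult_yC$ at $x_i$. Hence
$$L \cdot C \ge A \cdot ({\rm pr}_i)_*C \ge m^3\mult_yC.$$
So Proposition \ref{vol} applies and gives
$$\frac{m!}{(n!)^p}(A^n)^p \ge m!\,d^p\Big(\frac m{m+1}\Big)^{3np}.$$
Taking $p$-th roots we find
$$A^n \ge n!\,d\Big(1-\frac1{m+1}\Big)^{3n} \ge n!\,d\Big(1-\frac{3n}{m+1}\Big) \ge n!\,d\Big(1-\frac3p\Big).\qedhere$$
\end{proof}

For the main theorem we also need the following result of Ein, K\"uchle and Lazarsfeld.

\begin{thm}[{\cite[Thm.~3.1]{ekl}}]\label{ekl}
Let $H$ be an ample divisor on an irreducible projective variety $X$, let $B \subsetneq X$ be closed and let $\theta>0$. Assume that $H^j \cdot Z \ge (j\theta)^j$ for every $j \ge 1$ and every $j$-dimensional irreducible subvariety $Z \subseteq X$ not contained in $B$. Then $\varepsilon(H;x) \ge \theta$ for a very general $x \in X$.
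\end{thm}

\begin{proof}[Proof of Theorem \ref{main}]
Let $\Gamma$ be the intersection of $X$ with $n$ general hyperplanes, a set of $d$ reduced points. Since $H^i(\E(-i))=0$ for $1 \le i \le n$, the Koszul resolution of $\Gamma$ shows that $H^0(\E) \to H^0(\E_{|\Gamma})$ is surjective. So $\E$ interpolates $d$ points. Also $\det \E$ is globally generated, hence nef.

Set $\theta=(n+1)(np)^3$ and $k=(n\theta)^n=(n^4(n+1)p^3)^n$. The union $B$ of the curves of degree at most $k$ in $X$ is closed, since Chow varieties are projective, and $B \ne X$ by hypothesis. Let $Z \not\subseteq B$ be an irreducible subvariety of dimension $j \ge 1$ and let $x \in Z \setminus B$. Cutting $Z$ with $j-1$ general hyperplanes through $x$, we find a curve through $x$ of degree at most $\deg Z$. Hence $\deg Z>k \ge (j\theta)^j$.

By Theorem \ref{ekl}, $\varepsilon(H;x) \ge \theta$ for a very general $x \in X$. All lines of $X$ lie in $B$, so Corollary \ref{sesh} gives $\varepsilon(c_1(\E);x) \ge r(np)^3$. Now \eqref{ineq} follows from Theorem \ref{main3}. The last assertion is Lemma \ref{prod} with $t=k+1$.
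\end{proof}

\section{The case of arbitrary varieties}

It remains to prove Theorem \ref{main2}. We will show that the linear spaces found in Lemma \ref{slope} are the fibers of a generic scroll. Obtaining a fibration from a subsheaf of $T_X$ of large slope is a well-known method. Its closest use is in H\"oring's work \cite{ho} on twisted cotangent sheaves. Here the leaves are linear and a direct argument suffices.

\begin{proof}[Proof of Theorem \ref{main2}]
Since $H$ is ample, (iii) implies (ii). By Lemma \ref{type}, (ii) implies (i).

Suppose that (iii) fails for some $\G$. The pseudo-effective cone is dual to the cone of movable curves \cite[Thm.~2.2]{bdpp}. So there is a nonzero movable class $\alpha$ on $X$ with $\mu(\G)<\frac h{n+1}$, where $h=H \cdot \alpha>0$. We apply Lemma \ref{slope} with $Y=X$ and $\gamma$ the identity. For a general $x \in X$ we get a linear space $\Pi_x \subseteq X$ through $x$, of dimension $f=\rk \R \ge 1$, on which $\E$ has a nonzero trivial summand. Set $s=\mu(\R)$ and note that $s \ge \mu(\Q)=h/N>0$.

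We first prove that the general fiber of the rational map
$$\psi:X \dashrightarrow \mathbb G(f,N), \qquad x \mapsto [\Pi_x],$$
has dimension $f$. The fiber through $x$ is contained in $\Pi_x$, so its dimension is at most $f$.

At a general point $x$, the subsheaf $\R(1) \subseteq \Q(1)={T_{\PP^N}}_{|X}$ is the tangent space to $\Pi_x$. Hence $\R(1) \subseteq T_X$. Differentiating local sections of $\widehat\R \subseteq T \otimes \O_X$ along vector fields gives an $\O_X$-linear map
$$T_X \otimes \widehat\R \to (T \otimes \O_X)/\widehat\R=\Q/\R,$$
which at a general point is the differential of $\psi$. On $T_X \otimes \O_X(-1)$ it is induced by the inclusion $T_X(-1) \subseteq \Q$, so it vanishes on $\R(1) \otimes \O_X(-1)$. It therefore induces a map
$$\R(1) \otimes \R \to \Q/\R.$$
Modulo torsion the source is semistable of slope $2s+h>s$. The target is zero, or torsion-free with $\mu_{\max}<s$. So this map is zero, that is, $d\psi$ vanishes on $\R(1)$. By generic smoothness the general fiber of $\psi$ has dimension at least $f$, hence exactly $f$.

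Let $B$ be a resolution of the closure of the image of $\psi$. Let $\V$ be the globally generated rank $f+1$ bundle on $B$ such that $\pi:\PP(\V) \to B$ is the pull-back of the universal linear space. Let $\tau:\PP(\V) \to X$ be the natural morphism, so that $\tau^*H$ is the tautological class. Since $\dim \PP(\V)=n$ and $x \mapsto (x,\psi(x))$ is a rational section of $\tau$, the morphism $\tau$ is birational. Outside a subset of codimension at least two in $X$, the sheaf $\widehat\R$ is identified with $\pi^*\V^*$. Therefore the divisor class $\Theta=\tau_*\pi^*c_1(\V)$ equals $-c_1(\widehat\R)=H-c_1(\R)$, and
\begin{equation}\label{neg}
(\Theta-H)\cdot\alpha=-fs<0.
\end{equation}

We claim that no $\tau$-exceptional prime divisor $\Delta$ dominates $B$. Otherwise $\Delta \sim k\tau^*H-\pi^*A$ for an integer $k \ge 1$ and a divisor $A$ on $B$, and the equation of $\Delta$ gives a nonzero map $\O_B(A) \to S^k\V$. Since $\V^* \otimes \det \V \cong \Lambda^f\V$ is globally generated, $\V$ is a subbundle of a direct sum of copies of $\det \V$. Hence $kc_1(\V)-A$ is effective. From $\tau_*\Delta=0$ we get $\tau_*\pi^*A \sim kH$. Thus
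$$k(\Theta-H) \sim \tau_*\pi^*(kc_1(\V)-A)$$
is effective, which contradicts \eqref{neg}.

As $X$ is smooth, the exceptional locus of $\tau$ has pure codimension one. By the claim there is a nonempty open set $B^\circ \subseteq B$ such that $\tau$ maps $\pi^{-1}(B^\circ)$ isomorphically onto an open subset of $X$. So $X$ is a generic scroll with general fiber $\Pi_x$, and $\E$ is of scroll type. This shows that (i) implies (iii).

Finally assume (iii). Intersecting the pseudo-effective class $(n+1)c_1(\E)-rH$ with products of the nef classes $c_1(\E)$ and $H$, we get
$$c_1(\E)^{j+1}\cdot H^{n-j-1} \ge \frac r{n+1}\,c_1(\E)^j \cdot H^{n-j} \quad \hbox{for } 1 \le j \le n-1.$$
The restriction of $\E(-1)$ to a general curve section of $X$ has no cohomology, so Riemann--Roch gives $c_1(\E)\cdot H^{n-1}=r(d+g-1)$. Combining these relations yields \eqref{genus}.
\end{proof}

\begin{remark}
The inequality in Theorem \ref{main} and all of Theorem \ref{main2} hold for every $0$-regular vector bundle. The only change is in the last step above, where regularity gives $c_1(\E)\cdot H^{n-1} \ge r(d+g-1)$.
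\end{remark}

\end{document}
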